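\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\Prd}{\mathrm{Pr}^L_{\mathrm{dual}}}
\newcommand{\patch}{\mathrm{patch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\id}{\mathrm{id}}
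\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Algebraic $K$-theory of sheaves beyond stably compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
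\subjclass[2020]{Primary: 19D99, Secondary: 18F20, 18F70, 54B40}
\keywords{Patch topology, localizing motives, dualizable $\infty$-categories, Alexandrov topology.}

\begin{abstract}
Lehner identified the finitary localizing invariants of sheaves on a stably locally compact space with compactly supported cohomology of the patch topology. We extend this formula to arbitrary presheaves of dualizable coefficient categories, and to spaces that satisfy the hypothesis only locally. We then show that no such formula covers all spaces with a dualizable category of sheaves: the motive of any countable stable $\infty$-category is the motive of sheaves on a locally compact space.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Efimov \cite{Efi24} extended localizing invariants from small to dualizable stable $\infty$-categories. One can therefore form the algebraic $K$-theory of $\Sh(X,\Sp)$ for every space $X$ for which this $\infty$-category is dualizable. For locally compact Hausdorff spaces, Efimov showed that the result is compactly supported cohomology. The widest class of spaces for which a formula has been proved is, to our knowledge, the one in the following theorem. Throughout, a localizing invariant and its extension are denoted by the same letter.

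\begin{theorem}[Lehner, {\cite[Theorem 1.3]{Leh26}}]\label{lehner}
Suppose that $X$ is a stably locally compact space, $\cC$ is dualizable, and $F$ is a finitary localizing invariant with dualizable target. Then
$$F(\Sh(X,\cC))\simeq H_{cs}(X^{\patch};F(\cC)).$$
\end{theorem}

In the Hausdorff case, Efimov allows a presheaf of dualizable $\infty$-categories as coefficients. Whether Theorem \ref{lehner} holds in that generality is left open in \cite[Section 1.2]{Leh26}. We show that it does, and that the hypothesis on $X$ is needed only locally.

\begin{definition}
A space $X$ is \emph{locally stable} if it is covered by stably locally compact open subspaces.
\end{definition}

The patch topologies of these opens glue to a locally Hausdorff space $X^{\patch}$, with a map $p:X^{\patch}\to X$. As in the work of Crainic--Moerdijk \cite{CM00}, its compactly supported cohomology is assembled from that of its Hausdorff opens; see Section \ref{locallystable}.

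\begin{theorem}[See Theorem \ref{formula}]\label{introformula}
Let $X$ be locally stable, let $\uC$ be a presheaf on $X$ with values in $\Prd$, and let $F$ be a finitary localizing invariant with values in any presentable stable $\infty$-category. Then
$$F(\Sh(X,\uC))\simeq H_{cs}\bigl(X^{\patch};\,p^*F(\uC)^{\sharp}\bigr),$$
where $F(\uC)^\sharp$ is the sheafification of $U\mapsto F(\uC(U))$.
\end{theorem}

We deduce this from a statement about modules. Let $\cU$ be the universal finitary localizing invariant, with values in the $\infty$-category $\Mot$ of localizing motives.

\begin{theorem}[See Theorem \ref{additivity}]\label{introadditivity}
Let $X$ be stably compact and let $\cM$ be any $\Sh(X,\Sp)$-module in $\Prd$. Then $\cU$ inverts the functor
$$\cM\to\cM\otimes_{\Sh(X,\Sp)}\Sh(X^{\patch},\Sp).$$
\end{theorem}

The statement one would like most has no hypothesis on $X$ beyond the one needed to define the left-hand side. For constant coefficients, Theorem \ref{introformula} gives $F(\Sh(X,\cC))\simeq E\otimes F(\cC)$ with $E=H_{cs}(X^{\patch};\bS)$. Any cohomological formula for more general spaces would therefore give a positive answer to the following question.

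\begin{quote}
If $\Sh(X,\Sp)$ is dualizable, is there a spectrum $E$ such that $K(\Sh(X,\cC))\simeq E\otimes K(\cC)$ for all dualizable $\cC$?
\end{quote}

The answer is no, and the invariants of $\Sh(X,\Sp)$ can be as complicated as those of any countable ring spectrum. Call $\cA\in\Catp$ \emph{countable} if its homotopy category has countably many isomorphism classes of objects and countable sets of morphisms.

\begin{theorem}[See Theorem \ref{realization}]\label{introrealization}
For every countable $\cA\in\Catp$ there is a second countable, sober, locally compact space $X$ such that $\Sh(X,\An)$ is compactly assembled and
$$\cU(\Sh(X,\Sp))\simeq\cU(\cA).$$
Hence $F(\Sh(X,\cC))\simeq F(\Ind(\cA)\otimes\cC)$ for all finitary localizing invariants $F$ and all dualizable $\cC$.
\end{theorem}

The choice $\cA=\mathrm{Perf}(\bQ)$ already answers the question (Corollary \ref{noformula}). Moreover, the motives of these spaces generate $\Mot$ under colimits, whereas those of locally stable spaces lie in the localizing subcategory generated by the unit.

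\begin{remark}
The construction behind Theorem \ref{introrealization} relies on the failure of hypercompleteness. The question also has a negative answer for finite-dimensional spaces, by a different argument (Proposition \ref{finitedim}). We do not decide whether the spaces in Theorem \ref{introrealization} can be chosen hypercomplete, nor whether the motives of all uncountable $\cA$ are realized by larger spaces.
\end{remark}

\subsection{Motivation}

Here are some cases that lie outside Theorem \ref{lehner}.

\begin{itemize}
\item The underlying space of every scheme is locally stable, with no assumption of quasi-separatedness. One may take for $\uC$ the presheaf of derived categories of the rings $\cO_X(U)$.
\item Non-Hausdorff manifolds are locally stable, as are all \'etale spaces over locally stable spaces. For the line with two origins, Theorem \ref{introformula} gives $F(\Sh(X,\cC))\simeq F(\cC)\oplus\Omega F(\cC)$.
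\item Over the Sierpinski space, a module as in Theorem \ref{introadditivity} is a semiorthogonal decomposition in $\Prd$, and its base change is the product of the two pieces. Lehner views Theorem \ref{lehner}, which here concerns $\cC^{\Delta^1}$, as an analytic form of additivity. Theorem \ref{introadditivity} is the version for arbitrary decompositions. By \cite{RSW25} it also applies to every localizing invariant that preserves $\aleph_1$-filtered colimits, such as $\mathrm{TC}$.
\end{itemize}

Theorem \ref{introrealization} is a topological counterpart to the theorem of Ramzi--Sosnilo--Winges \cite{RSW25} that every motive comes from a small stable $\infty$-category.

\subsection{The proof strategy}

As in \cite{Leh26}, we embed a stably compact space into a product of directed intervals. Modules can be pushed forward along this embedding, and the coordinates can then be treated one at a time. This reduces Theorem \ref{introadditivity} to a single interval, where a bisection argument applies. That argument is the one-dimensional case of Clausen's descent method \cite[Section 3.6]{KNP}, and it uses Efimov's theorem \cite{Efi25} that $\Mot$ is dualizable. Theorem \ref{lehner} itself is not used.

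For Theorem \ref{introrealization} we start from the known fact that sheaves on a poset $P$, with the Alexandrov topology, need not be determined by their stalks; see \cite[Example A.13]{Aok23}. In Section \ref{layered} we build $P$ from infinitely many layers, so that the sheaves with vanishing stalks form a prescribed sequential colimit in $\PrL$. The difficulty is to keep the sheaves on $P$ compactly generated. In Section \ref{towers} we present every countable nuclear category as a colimit for which this is possible. Nuclear categories, and resolutions by categories with exceptional collections, come from Efimov's proof of the rigidity of $\Mot$ \cite{Efi25}. Our use of telescopes of idempotents is modelled on the theory of Wall's finiteness obstruction \cite{Wal65}. In Section \ref{main} we cancel the contribution of the stalks by attaching cones.

\section{Preliminaries}

We write $\Sh(X)=\Sh(X,\Sp)$. The $\infty$-category of dualizable stable $\infty$-categories and strongly continuous functors is $\Prd$. Quotients in $\Catp$ are idempotent completed.

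\subsection{Dualizable $\infty$-categories and motives}

We use the following facts, for which see \cite{Efi24} and \cite[Chapter 2]{KNP}.

\begin{enumerate}
\item[(D1)] The inclusion $\Prd\to\PrL_{\mathrm{st}}$ is symmetric monoidal and creates colimits. Tensor products preserve Verdier sequences. Compactly assembled presentable $\infty$-categories, and strongly continuous functors between them, are also closed under tensor products.
\item[(D2)] A presentable $\infty$-category is compactly assembled iff filtered colimits distribute over limits. In particular, it is compactly assembled if it has a conservative functor to a compactly assembled presentable $\infty$-category that preserves limits and filtered colimits.
\item[(D3)] In a dualizable $\infty$-category every non-zero object receives a non-zero compact morphism. If $D_0\to D_1\to\cdots$ has colimit zero, then every compact morphism into $D_0$ becomes null in some $D_n$.
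\end{enumerate}

The functor $\cU:\Prd\to\Mot$ is symmetric monoidal, and the unit $\one\in\Mot$ corepresents non-connective $K$-theory \cite{BGT13, Efi24}. The $\infty$-category $\Mot$ is dualizable \cite{Efi25}.

The $\infty$-category $\Catp$ is compactly generated, and its $\aleph_1$-compact objects are the countable ones \cite{BGT13, RSW25}. Thus every countable object is a sequential colimit of compact ones. A compact object $\cA$ is smooth \cite[Section 3]{AG14}: its identity functor lies in $\cA^{\op}\otimes\cA\subset\Fun^{\ex}(\cA,\Ind(\cA))$.

\subsection{Sheaves}

Let $I=[0,1]$, and let $I_\le$ be the same set with opens $[0,a)$ and $I$. Fact (S1) below is due to Aoki \cite{Aok25}. For (S2) and (S3), see \cite[Section 3]{Leh26} and the references there.

\begin{enumerate}
\item[(S1)] The functor $\Sh(-,\An)$ takes limits of locales to colimits in $\mathrm{CAlg}(\PrL)$.
\item[(S2)] If $X$ is stably locally compact, then so are its open subspaces, $\Sh(X)$ is dualizable, and $\Sh(X)\otimes\Sh(X)\to\Sh(X)$ is strongly continuous. Perfect maps induce strongly continuous pullback functors. Limits in the category of stably compact spaces and perfect maps are computed in locales and are preserved by $(-)^{\patch}$.
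\item[(S3)] Every stably compact space has a perfect embedding into some $I_\le^S$, and $I_\le^{\patch}=I$. Every stably locally compact $X$ is the complement of a closed point in a stably compact space $X^+$.
\end{enumerate}

For a $\Sh(X)$-module $\cM$ in $\PrL$ and a map $Y\to X$, put $\cM_Y=\cM\otimes_{\Sh(X)}\Sh(Y)$. By descent for sheaves, $U\mapsto\cM_U$ is a $\PrL$-valued cosheaf on $X$ under extension by zero.

\begin{lemma}\label{cosheaf}
Let $\cM$ be a $\Sh(X)$-module whose underlying $\infty$-category is dualizable. For an open $U$ with complement $Z$, the sequence $\cM_U\to\cM\to\cM_Z$ is a Verdier sequence in $\Prd$. The assignment $U\mapsto\cU(\cM_U)$ is a cosheaf.
\end{lemma}

\begin{proof}
The adjunctions $j_!\dashv j^*$ and $i^*\dashv i_*$ of the open-closed decomposition consist of $\Sh(X)$-linear colimit preserving functors. They can therefore be tensored with $\cM$, which gives the first claim. The assignment in the second claim vanishes on $\emptyset$ and preserves directed unions. It takes Mayer--Vietoris squares to pushouts because $(U\cup V)\setminus U=V\setminus(U\cap V)$.
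\end{proof}

\subsection{Posets}

We regard a poset $P$ as a space whose opens are the downward closed subsets, and write $\Sh(P)$ for sheaves on this space. In contrast, $\PSh(P,\cV)=\Fun(P^{\op},\cV)$ and $\PSh(P)=\PSh(P,\Sp)$. The free presheaf on $p$ is $h_p$, and the same symbol denotes the free sheaf on the open $P_{\le p}$. Both corepresent the stalk at $p$, so both are compact. For a monotone map $f$ we have the adjunction $f_!\dashv f^*$ on presheaves.

If $P$ is finite, then $\PSh(P)^\omega=\Fun(P^{\op},\Sp^\omega)$, and the $h_p$ form a full exceptional collection. In general, $\PSh(P)^\omega$ is the filtered union of the $\PSh(P_0)^\omega$ for finite $P_0\subset P$, embedded by left Kan extension. Hence the classes $[h_p]$ give an equivalence
\begin{equation}\label{free}
\textstyle\bigoplus_{p\in P}\one\simeq\cU(\PSh(P)).
\end{equation}

\begin{lemma}\label{posets}
Let $P$ be a poset.
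\begin{enumerate}
\item If $P$ has finite height, then $\Sh(P,\An)\simeq\PSh(P,\An)$.
\item If $A\in\PSh(P,\An_*)$ and $\Sigma^\infty A$ is compact, then $\Sigma^2A$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $\Sh(P,\An)\to\PSh(P,\An)$ that records the stalks has a fully faithful right adjoint, given by right Kan extension. It is conservative by induction on the height, using the recollement for the open discrete subspace of minimal elements.

(2) The presheaf $\Sigma^\infty A$ has finite values and is left Kan extended along a finite subposet $i:P_0\to P$. The counit $i_!i^*\Sigma^2A\to\Sigma^2A$ is objectwise a stable equivalence between simply connected anima, hence an equivalence. The values of $\Sigma^2A$ are simply connected with finitely generated total homology, hence finite. So $i^*\Sigma^2A$ is compact, and $i_!$ preserves compact objects.
\end{proof}

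\section{Additivity over locally stable spaces}

\subsection{The patch topology of a locally stable space}\label{locallystable}

The patch topology of a stably locally compact space $U$ is generated by the opens and the complements of saturated compact sets. If $V\subset U$ is open, then $V^{\patch}$ is an open subspace of $U^{\patch}$. Indeed, saturated compact subsets of $V$ are saturated compact in $U$. Conversely, if $S\subset U$ is saturated compact, then so is $S\cap S'$ for every saturated compact $S'\subset V$. The interiors of such $S'$ cover $V$, so $S\cap V$ is closed in $V^{\patch}$.

For a locally stable $X$, the patch topologies of the stably locally compact opens therefore glue to a space $X^{\patch}$. Its Hausdorff opens are locally compact and cover it. For a sheaf $\cG$ on $X^{\patch}$ we put
$$H_{cs}(X^{\patch};\cG)=\colim_{V\text{ Hausdorff open}}H_{cs}(V;\cG).$$

\begin{definition}
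Let $X$ be locally stable. A $\Sh(X)$-module $\cM$ in $\PrL$ is \emph{admissible} if, for every stably locally compact open $U$, the $\infty$-category $\cM_U$ is dualizable and the action $\Sh(U)\otimes\cM_U\to\cM_U$ is strongly continuous.
\end{definition}

If $X$ is stably locally compact, it suffices to check this for $U=X$. For if $j_!$ is an extension by zero and $j_!G$ is strongly continuous, then so is $G$, since $G^R\simeq(j_!G)^Rj_!$. In particular, for stably compact $X$ the admissible modules are the $\Sh(X)$-modules in $\Prd$.

\subsection{The additivity theorem}

\begin{lemma}\label{interval}
If $\cM$ is an admissible $\Sh(I_\le)$-module, then $\cU(\cM)\to\cU(\cM_I)$ is an equivalence.
\end{lemma}

\begin{proof}
For $0\le a\le b\le1$ let $[a,b]_\le$ be the corresponding perfect subspace of $I_\le$. By (D1) and (S2), base changes along perfect maps are formed in $\Prd$. So we can define
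$$D[a,b]=\cofib\bigl(\cU(\cM_{[a,b]_\le})\to\cU(\cM_{[a,b]})\bigr),$$
which is contravariant in the interval. Clearly $D[a,a]=0$. For $a\le b\le c$, and in either topology, the closed subspaces $[b,c]\subset[a,c]$ and $\{b\}\subset[a,b]$ have the same open complement. Lemma \ref{cosheaf} gives
$$D[a,c]\simeq D[a,b]\times_{D[b,b]}D[b,c]\simeq D[a,b]\oplus D[b,c].$$
Suppose that $D[0,1]\ne0$, and choose a non-zero compact morphism $\theta$ into it. Repeated bisection gives nested intervals $[a_n,b_n]$, shrinking to a point $x$, such that $\theta$ remains non-zero in every $D[a_n,b_n]$. But $\colim_nD[a_n,b_n]\simeq D[x,x]=0$ by (S1) and (S2). This contradicts (D3).
\end{proof}

\begin{theorem}\label{additivity}
Let $X$ be locally stable and let $\cM$ be an admissible $\Sh(X)$-module. Then $\cM\to\cM_{X^{\patch}}$ is a morphism in $\Prd$, and $\cU$ inverts it.
\end{theorem}

\begin{proof}
We enlarge the class of spaces in four steps.

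\emph{Cubes.} Let $X=I_\le^S$. For finite $N\subset S$ put $X_N=I^N\times I_\le^{S\setminus N}$. For $s\notin N$, the space $X_{N\cup\{s\}}$ is the pullback of $I\to I_\le$ along the $s$-th projection of $X_N$. This projection makes $\cM_{X_N}$ an admissible $\Sh(I_\le)$-module. By (S1) and Lemma \ref{interval}, $\cU$ inverts $\cM_{X_N}\to\cM_{X_{N\cup\{s\}}}$. Since $I^S=\lim_NX_N$, we have $\cM_{I^S}\simeq\colim_N\cM_{X_N}$, and the claim follows.

\emph{Stably compact spaces.} Choose a perfect embedding $X\to I_\le^S$, and regard $\cM$ as a module over the cube. The pullback $X\times_{I_\le^S}I^S$ is Hausdorff, and by (S2) its patch space is $X^{\patch}$. So it equals $X^{\patch}$, and $\cM_{I^S}\simeq\cM_{X^{\patch}}$.

\emph{Stably locally compact spaces.} Let $\Sh(X^+)$ act on $\cM$ through restriction to $X$. Extension by zero $\Sh(X)\to\Sh(X^+)$ and the unit $\Sp\to\Sh(X^+)$ are strongly continuous, and their images generate. After tensoring with $\cM$, their right adjoints therefore preserve colimits and are jointly conservative. Their composites with the action of $\Sh(X^+)$ are the action of $\Sh(X)$ and the identity, which are strongly continuous. Hence $\cM$ is admissible over $X^+$. Its base change to $(X^+)^{\patch}$ is $\cM_{X^{\patch}}$, so the previous step applies.

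\emph{Locally stable spaces.} The stably locally compact opens $U$ form a covering sieve. The functor $\cM\to\cM_{X^{\patch}}$ is the colimit of the functors $\cM_U\to\cM_{U^{\patch}}$, so it lies in $\Prd$ by (D1). By Lemma \ref{cosheaf}, $\cU$ preserves both colimits.
\end{proof}

\subsection{Non-constant coefficients}

Let $\uC:\cO(X)^{\op}\to\Prd$ be a presheaf. For $V\subset U$ let $r_{UV}$ be right adjoint to the restriction $\uC(U)\to\uC(V)$. Following \cite{Efi24}, an object of $\Sh(X,\uC)$ consists of objects $\cF(U)\in\uC(U)$ and coherent maps $\cF(U)\to r_{UV}\cF(V)$. The condition is that for each $U$ the presheaf $\cF_U:V\mapsto r_{UV}\cF(V)$ is a $\uC(U)$-valued sheaf on $U$.

By the description of lax limits as ends \cite{GHN17}, this is the same as a family $\cF_U\in\Sh(U,\uC(U))$ with coherent equivalences $\cF_U|_V\simeq r_{UV}\cF_V$. This end is a limit along right adjoints, so in $\PrL$ we have
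\begin{equation}\label{coend}
\Sh(X,\uC)\simeq\int^{U\in\cO(X)}\Sh(U)\otimes\uC(U),
\end{equation}
where $\Sh(U)$ is covariant by extension by zero. In particular $\Sh(X,\uC)$ is a $\Sh(X)$-module.

\begin{lemma}\label{coefficients}
For a map $f:Y\to X$ we have $\Sh(X,\uC)_Y\simeq\Sh(Y,f^{-1}\uC)$, where $(f^{-1}\uC)(V)=\colim_{U\supset f(V)}\uC(U)$. If $X$ is locally stable, then $\Sh(X,\uC)$ is admissible.
\end{lemma}

\begin{proof}
The base change of \eqref{coend} is $\int^U\Sh(f^{-1}U)\otimes\uC(U)$. This equals $\int^V\Sh(V)\otimes(f^{-1}\uC)(V)$, because $f^{-1}\uC$ is the left Kan extension of $\uC$ along $U\mapsto f^{-1}U$.

For the second claim we may now assume that $X$ is stably locally compact. Then \eqref{coend} is a colimit in $\Prd$. The actions $\Sh(X)\otimes\Sh(U)\to\Sh(U)$ are strongly continuous, since by (S2) their composites with extension by zero are. By (D1), the same holds for the action on the colimit.
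\end{proof}

\section{Sheaves on layered posets}\label{layered}

In this section $\cV$ denotes either $\An_*$ or $\Sp$.

\subsection{Layers}

\begin{definition}
Let $R$ and $R'$ be finite posets with least elements, and let $\eta$ be the least element of $R$. A \emph{layer} from $R$ to $R'$ is a span of monotone maps $R\xleftarrow{f}P\xrightarrow{g}R'$, where $P$ is a non-empty countable poset of finite height. Its \emph{transfer} is the functor
$$\Phi:\PSh(R,\cV)\to\PSh(R',\cV),\qquad\Phi(E)=\cofib\bigl(g_!f^*E\to\underline{E(\eta)}\bigr).$$
Here $\underline{E(\eta)}$ is the constant presheaf, and the map comes from the restrictions $E(f(p))\to E(\eta)$. The layer is \emph{suspending} if, for $\cV=\An_*$, the transfer is the suspension of a colimit preserving functor.

The \emph{cylinder} of the layer is the poset $Y=P\sqcup R'$, in which $r'<p$ iff $r'\le g(p)$. We extend $f$ to $\bar f:Y\to R$ by sending $R'$ to $\eta$.
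\end{definition}

We first show that finite layers realize all exact functors, up to a shift.

\begin{lemma}\label{models}
Let $Q$ be a finite poset and $k\in\PSh(Q)^\omega$. There are $d\ge0$, a presheaf $L\in\PSh(Q,\An_*)$ with $\Sigma^\infty L\simeq\Sigma^dk$, and a map of finite posets $\gamma:T\to Q$, such that $L(q)\simeq|T_{q/}|$ naturally in $q$. Here $T_{q/}=\{t\mid q\le\gamma(t)\}$.
\end{lemma}

\begin{proof}
The nerve of $Q$ is finite, and $\Sp^\omega$ is the colimit of finite pointed anima along $\Sigma$. So some $\Sigma^dk$ lifts to a presheaf $L$ of finite pointed anima. As an unpointed presheaf, $L$ is built from $\emptyset$ by attaching finitely many cells $h_q\times D^n$. We induct on their number.

Suppose that $T\to Q$ models a presheaf, and attach a cell along a map $S^{n-1}\to|T_{q/}|$. By simplicial approximation this map is represented by a monotone map $\varphi:S\to T_{q/}$, where $S$ is the face poset of a triangulated sphere. Put $T'=T\sqcup S\sqcup\{c\}$. For $s\in S$ declare $s<c$, and $s<t$ iff $\varphi(s)\le t$. Send the new elements to $q$. If $q'\not\le q$, then $T'_{q'/}=T_{q'/}$. If $q'\le q$, then $T'_{q'/}$ is the union along $S$ of the cone on $S$ and the poset mapping cylinder of $S\to T_{q'/}$. So $T'$ models the cell attachment.
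\end{proof}

\begin{lemma}\label{finitelayer}
Let $R$ and $R'$ be finite posets with least elements, and let $\Theta:\PSh(R)^\omega\to\PSh(R')^\omega$ be exact. There is a suspending layer with $P$ finite whose stable transfer is a shift of $\Ind(\Theta)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{models} to $Q=R'\times R^{\op}$ and $k(r',r)=\Theta(h_r)(r')$. Write $\gamma=(\gamma',\gamma'')$, where $\gamma':T\to R'$ preserves the order and $\gamma'':T\to R$ reverses it. Let $P$ be the poset of pairs $t_0\le t_1$ in $T$, ordered by inclusion of intervals. The maps $f(t_0,t_1)=\gamma''(t_0)$ and $g(t_0,t_1)=\gamma'(t_1)$ are monotone, and
$$(g_!f^*h_r)(r')=|P_{r',r}|_+,\qquad P_{r',r}=\{p\mid r'\le g(p),\ f(p)\le r\}.$$
The map $P_{r',r}\to T_{(r',r)/}$ given by $(t_0,t_1)\mapsto t_1$ is natural in $(r',r)$. The preimage of the elements $\le t$ is contracted by $(t_0,t_1)\le(t_0,t)\ge(t,t)$. So the map is an equivalence by Quillen's Theorem A. Therefore
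$$\Phi(h_r)(r')\simeq\cofib(L(r',r)_+\to S^0)\simeq\Sigma L(r',r),$$
naturally in both variables. A colimit preserving functor on $\PSh(R,\cV)$ is determined by its restriction to $R$, so both claims follow.
\end{proof}

\subsection{Stacking layers}

\begin{construction}\label{stack}
Let $R_m\xleftarrow{f_m}P_m\xrightarrow{g_m}R_{m+1}$, for $m\ge0$, be a sequence of layers, with cylinders $Y_m$ and transfers $\Phi_m$. Order $P=\bigsqcup_mP_m$ as follows. Each $P_m$ keeps its order. For $p\in P_m$ and $p'\in P_{m+1}$ we have $p'<p$ iff $f_{m+1}(p')\le g_m(p)$. Every element of $P_n$ with $n\ge m+2$ lies below every element of $P_m$. Put
$$\cQ_\cV=\colim_m\bigl(\PSh(R_m,\cV),\Phi_m\bigr)\in\PrL,\qquad\cQ=\cQ_\Sp.$$
For $E\in\PSh(R_m)$ and $n\ge m$, let $E_n$ be its image in $\PSh(R_n)$. We call $E$ \emph{tame} if it is compact and $\bar f_n^*E_n\in\PSh(Y_n)$ is compact for all $n\ge m$.
\end{construction}

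\begin{proposition}\label{geometric}
Suppose that infinitely many of the layers are suspending, and that the images of the tame objects generate $\cQ$. Then $\Sh(P,\An)$ is compactly generated, and there is a Verdier sequence
$$\PSh(P)\to\Sh(P)\to\cQ$$
in $\Prd$ whose first functor sends $h_p$ to $h_p$.
\end{proposition}

The transition functors that occur in the proof need not preserve compact objects, so we begin with a lemma.

\begin{lemma}\label{staycompact}
Let $\cB_0\to\cB_1\to\cdots$ be a sequence in $\PrL$ with colimit $\cB$. If the images $E_m\in\cB_m$ of an object $E_0\in\cB_0$ are all compact, then so is its image $E\in\cB$.
\end{lemma}

\begin{proof}
Let $\rho_m$ be the right adjoints. Let $\cL$ be the $\infty$-category of sequences $G_m\in\cB_m$ with maps $G_m\to\rho_mG_{m+1}$; its colimits are computed levelwise. Let $\cL_n\subset\cL$ consist of the sequences whose first $n$ maps are equivalences, so that $\cB=\bigcap_n\cL_n$. The reflection $L_n$ onto $\cL_n$ leaves $G_m$ unchanged for $m\ge n$.

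Choose an uncountable regular $\kappa$ such that all $\rho_m$ preserve $\kappa$-filtered colimits. The reflection $L$ onto $\cB$ is obtained by applying $L_1,L_2,\dots$ repeatedly for $\kappa$ steps, taking colimits at limit ordinals. The functor $c(G)=\colim_m\Map(E_m,G_m)$ on $\cL$ preserves filtered colimits and inverts each $G\to L_nG$. Hence it inverts $G\to LG$. Its restriction to $\cB$, which is $\Map(E,-)$, therefore preserves filtered colimits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geometric}]
\emph{Step 1: Approximation.} Let $X_m=P_{<m}\sqcup R_m$, ordered as in Construction \ref{stack} with $(R_m,\id)$ in place of $(P_m,f_m)$. Define $P\to X_m$ and $\pi_m:X_{m+1}\to X_m$ to be the identity on $P_{<m}$ and $f_m$ on $P_m$, and to send everything else to the least element of $R_m$. Note that $\pi_m^*h_p=h_p$ for $p\in P_{<m}$.

Every non-empty open of $P$ contains $P_{\ge m}$ for some $m$. The opens containing $P_{\ge m}$ correspond bijectively to the opens of $X_m$ containing $R_m$. Every non-empty open of $X_m$ pulls back to an open of $X_{m+1}$ containing $R_{m+1}$. So $\cO(P)=\colim_m\cO(X_m)$ as lattices. This is also the colimit of frames: if $U_0\supset P_{\ge m}$ is a member of a family $(U_i)$, then $\bigcup_iU_i=\bigcup_i(U_i\cup U_0)$ is the image of a join in $\cO(X_m)$. By (S1) and Lemma \ref{posets}(1),
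$$\Sh(P,\cV)\simeq\colim_m\bigl(\PSh(X_m,\cV),\pi_m^*\bigr).$$

\emph{Step 2: Sheaves with trivial stalks.} Write $i:P_{<m}\to X_m$ and $j:R_m\to X_m$ for the inclusions, at every level. Extension by zero $j_!$ identifies $\PSh(R_m,\cV)$ with the localization of $\PSh(X_m,\cV)$ at the maps $h_p\to0$ for $p\in P_{<m}$. The reflection sends $\cF$ to $\cofib(i_!i^*\cF\to\cF)$. The presheaf $\pi_m^*j_!E$ is the extension by zero of $\bar f_m^*E$ from the open $Y_m\subset X_{m+1}$. The definition of $\Phi_m$ thus gives a cofiber sequence
\begin{equation}\label{cofiber}
i_!i^*\pi_m^*j_!E\to\pi_m^*j_!E\to j_!\Phi_mE.
\end{equation}
So $\pi_m^*$ induces $\Phi_m$ on the localizations. In the colimit, $\cQ_\cV$ is the localization of $\Sh(P,\cV)$ at all maps $h_p\to0$. In other words, it is the subcategory of sheaves with trivial stalks.

The $h_p\in\Sh(P)$ are compact and have the same mapping spectra as in $\PSh(P)$. The Verdier sequence will therefore follow once compact generation is proved.

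\emph{Step 3: Stability.} After composing transfers, the sequence defining $\cQ_{\An_*}$ has the form $(\cB_k,\Sigma\varphi_k)$. This is the tensor product of the sequence $(\cB_k,\varphi_k)$ with the sequence $(\An_*,\Sigma)$, whose colimit is $\Sp$. So $\cQ_{\An_*}$ is stable, and stabilization gives $\cQ_{\An_*}\simeq\cQ$.

\emph{Step 4: Compact lifts.} Let $E\in\PSh(R_m)$ be tame, and let $n\ge m$. The middle term of \eqref{cofiber} for $E_n$ is compact. So is its reflection $E_{n+1}$, because $j_!$ preserves colimits. The left term is then compact too, and hence lies in the thick subcategory generated by the $h_p$ with $p\in P_{\le n}$. By induction, the pullback of $j_!E_n$ to $X_{n'}$ lies in the thick subcategory generated by $j_!E_{n'}$ and the $h_p$ with $p\in P_{<n'}$, for every $n'\ge n$. In particular it is compact.

Write $\Sigma^dE\simeq\Sigma^\infty A$ with $A\in\PSh(R_m,\An_*)$. For all large $n$, at least $d+2$ suspending layers lie between $m$ and $n$. The image of $A$ in $\PSh(R_n,\An_*)$ is then of the form $\Sigma^{d+2}A'$, and $\Sigma^\infty\Sigma^2A'\simeq E_n$. By Lemma \ref{posets}(2), all pullbacks of $j_!\Sigma^2A'$ to the $X_{n'}$ are compact. By Lemma \ref{staycompact}, its pullback $\widetilde E\in\Sh(P,\An_*)$ is compact. Thus $E$ has the same image in $\cQ$ as a compact pointed sheaf $\widetilde E$ that is extended by zero from $P_{\ge n}$, where $n$ is as large as we like.

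\emph{Step 5: Compact objects detect equivalences.} Let $\cF\to\cG$ be a map in $\Sh(P,\An)$ that is inverted by $\Map(C,-)$ for all compact $C$. Let $U$ be a non-empty open, and let $H\in\Sh(U,\An)$ be the fiber over a section of $\cG(U)$. It suffices to show that $H$ is terminal. The inclusion of an open subtopos preserves compact objects, so $\Map(C,H|_V)\simeq*$ for all opens $V\subset U$ and all compact $C\in\Sh(V,\An)$. In particular $H$ has trivial stalks.

Choose $p\in U$ and put $V=P_{\le p}$. The terminal sheaf on $V$ is compact. So $H|_V$ has an essentially unique base point, and compact pointed sheaves on $V$ are compact as unpointed sheaves. Let $H'\in\Sh(P,\An_*)$ be the extension by zero of $H|_V$. It lies in $\cQ_{\An_*}\simeq\cQ$. For tame $E$, choose $\widetilde E$ as in Step 4 with $P_{\ge n}\subset V$. Extension by zero is fully faithful and preserves colimits, so $\widetilde E|_V$ is compact, and
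$$\Map_\cQ(E,H')\simeq\Map_*(\widetilde E|_V,H|_V)\simeq\fib\bigl(\Map(\widetilde E|_V,H|_V)\to H(V)\bigr)\simeq*.$$
Tame objects are closed under shifts and generate $\cQ$. So $H'=0$, and $H|_V$ is terminal. The closed complement $U\setminus V$ has finite height, so the restriction of $H$ to it is terminal by Lemma \ref{posets}(1). By recollement, $H$ is terminal.
\end{proof}

\section{Nuclear categories as sequential colimits}\label{towers}

\subsection{Nuclear representatives of motives}

\begin{lemma}\label{resolution}
Let $\cA\in\Catp$. There are a poset $J$ with a greatest element and a Verdier sequence $\Lambda\to\PSh(J)^\omega\to\cA$ such that the image of every $h_j$ has class zero in $K_0(\cA)$. Moreover,
\begin{equation}\label{finitestages}
\cA\simeq\colim_{J_0\subset J\text{ finite}}\PSh(J_0)^\omega/\bigl(\Lambda\cap\PSh(J_0)^\omega\bigr).
\end{equation}
If $\cA$ is countable, then $J$ can be chosen countable.
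\end{lemma}

\begin{proof}
The objects of class zero form a stable subcategory $\cA_0$. It contains every $a\oplus\Sigma a$, so $\Ind(\cA_0)\simeq\Ind(\cA)$. Every small $\infty$-category is a localization of a poset \cite[Tag 02MD]{Kerodon}; choose such a functor $J\to\cA_0$. We get fully faithful functors
$$\Ind(\cA)\simeq\Fun^{\ex}(\cA_0^{\op},\Sp)\subset\Fun(\cA_0^{\op},\Sp)\subset\PSh(J).$$
Each is the inclusion of the right orthogonal of a set of compact objects. For the first, take the presheaf represented by $0$ and the total cofibers of the squares represented by pushouts. For the second, take the cofibers of $h_j\to h_{j'}$ for the inverted arrows. So $\cA$ is a quotient of $\PSh(J)^\omega$. This remains true after adjoining a greatest element to $J$ and sending it to $0$.

Formula \eqref{finitestages} holds because filtered colimits preserve Verdier sequences. It shows that each object, morphism and relation in the homotopy category of $\cA$ comes from a finite subposet. Countable subposets give countable quotients. If $\cA$ is countable, we can therefore close off in countably many steps and replace $J$ by a countable subposet.
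\end{proof}

Write $\cA^*=\Fun^{\ex}(\cA,\Sp^\omega)$. We call $\cN\in\Catp$ \emph{nuclear} if the functor $\cA^*\otimes\cN\to\Fun^{\ex}(\cA,\cN)$ is essentially surjective for every compact $\cA\in\Catp$. Nuclear categories are clearly closed under filtered colimits. The next lemma is due to Efimov \cite{Efi25}; we include its short proof.

\begin{lemma}\label{proper}
If all mapping spectra of $\cN$ are finite, then $\cN$ is nuclear.
\end{lemma}

\begin{proof}
Let $\cA$ be compact and let $\iota:\cA\to\cN$ be exact. By smoothness, every exact functor $\cA\to\cB$ lies in $\cA^{\op}\otimes\cB$. So $\cA^*$ is a thick subcategory of $\cA^{\op}$, and $\iota$ is a compact object of $\Ind(\cA^{\op}\otimes\cN)$. The identity of $\cN$ is a colimit of functors $\mathrm{map}(x,-)\otimes y$ with $x,y\in\cN$. So $\iota$ is a colimit of functors $\mathrm{map}(x,\iota(-))\otimes y$, which lie in $\cA^*\otimes\cN$. Being compact, $\iota$ lies in $\cA^*\otimes\cN$.
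\end{proof}

\begin{proposition}\label{nuclearmotive}
Let $\cA$ be countable and $n\in\mathbb Z$. There is a countable nuclear $\cN$ with $\cU(\cN)\simeq\Sigma^n\cU(\cA)$.
\end{proposition}

\begin{proof}
It suffices to represent $\Omega\,\cU(\cA)$ by a countable nuclear category, and $\Sigma\,\cU(\cA)$ by a countable category.

Take $\Lambda\to\cD=\PSh(J)^\omega\to\cA$ as in Lemma \ref{resolution}, with $J$ countable. By the exact sequence of $K_0$-groups, there are $l_j\in\Lambda$ with $[l_j]=-[h_j]$ in $K_0(\cD)$. Let $\mu_j:\cD\to\Sp^\omega$ be the exact functor that sends $h_j$ to $\bS$ and all other $h_{j'}$ to zero. Define
$$T:\cD\to\cD,\qquad T(x)=x\oplus\textstyle\bigoplus_j\mu_j(x)\otimes l_j.$$
The sum is finite for each $x$. The functor $T$ preserves $\Lambda$ and induces the identity on $\cA$, and $\cU(T)=0$ by \eqref{free}. Taking sequential colimits along $T$ gives a Verdier sequence $\cN\to\cD_\infty\to\cA$ with $\cU(\cD_\infty)=0$. Here $\cN=\colim_T\Lambda$ is countable, and it is nuclear by Lemma \ref{proper}.

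For the suspension, write $\cB=\Ind(\cA)^{\aleph_1}$ as an $\aleph_1$-filtered colimit of countable categories $\cB_i$ under $\cA$. The Eilenberg swindle on $\cB$ and the $\aleph_1$-compactness of $\cB_i$ give a transition functor $\varphi:\cB_i\to\cB_{i'}$ such that $\varphi\oplus\psi\simeq\psi$ for some exact $\psi$. Then $\cU(\varphi)=0$. After increasing $i'$, the functor $\varphi$ also kills every morphism that becomes null in $\cB$. Let $\cB'$ be the colimit of a sequence of such functors. It is countable, $\cU(\cB')=0$, and $\cB'\to\cB$ is faithful on homotopy categories. The last property implies that $\cA\to\cB'$ is fully faithful. So $\cU(\cB'/\cA)\simeq\Sigma\,\cU(\cA)$.
\end{proof}

\subsection{Approximation by finite posets}

For two maps $a,s:B\to A$, let $\Tel(a,s)$ be the colimit of
$$A\xleftarrow{s}B\xrightarrow{a}A\xleftarrow{s}B\xrightarrow{a}A\xleftarrow{s}\cdots,$$
formed in the Ind-completion.

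\begin{proposition}\label{tower}
Let $\cN$ be countable and nuclear. There are finite posets $R_m$ with least elements, thick subcategories $\cT_m\subset\cD_m=\PSh(R_m)^\omega$, exact functors $G_m:\cD_m\to\cD_{m+1}$, and maps $a_m,s_m:B_m\to A_m$ in $\Fun^{\ex}(\cD_m,\cD_{m+1})_{/G_m}$, such that:
\begin{enumerate}
\item $G_m(\cT_m)\subset\cT_{m+1}$, and $\colim_m(\cT_m,G_m)\simeq\cN$.
\item $A_m$ and $B_m$ vanish on $\cT_m$.
\item The functor $\Psi_m=\cofib(\Tel(a_m,s_m)\to G_m)$ sends all of $\cD_m$ into $\Ind(\cT_{m+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite poset $R$ and $\cD=\PSh(R)^\omega$ we have $\cD^*\simeq\PSh(R^{\op})^\omega$, where the representable presheaves correspond to the evaluations $\mathrm{ev}_r$. Also $\Fun^{\ex}(\cD,\cB)\simeq\cD^*\otimes\cB$. An exact functor $u:\cB\to\cD$ is the same as an exact functor $\cD^*\to\cB^*$, namely precomposition with $u$.

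\emph{Step 1: The subcategories $\cT_m$.} Write $\cN=\colim_m\cN_m$ with all $\cN_m$ compact. The functor $\cN_m\to\cN$ comes from an object of $\cN_m^*\otimes\cN$. Apply Lemma \ref{resolution} to $\cN_m^*$. Tensor products commute with filtered colimits, so this object lifts to a finite stage of \eqref{finitestages} tensored with some $\cN_{m'}$. We take that stage to contain the greatest element of $J$, and call it $R_m^{\op}$. Since $\cN_m$ is compact, after increasing $m'$ the lift induces the transition functor $\cN_m\to\cN_{m'}$. Passing to a subsequence, we may assume $m'=m+1$. We have obtained:
\begin{itemize}
\item exact functors $u_m:\cN_m\to\cD_m$ such that each $\mathrm{ev}_ru_m$ has class zero in $K_0(\cN_m^*)$;
\item quotients $\cE_m=\cD_m^*/\Lambda_m$, where $\Lambda_m$ consists of the functionals $\varphi$ with $\varphi u_m=0$;
\item objects $\tau_m\in\cE_m\otimes\cN_{m+1}$ that induce the transition functors $\cN_m\to\cN_{m+1}$.
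\end{itemize}
Let $\cT_m$ be the thick subcategory generated by the image of $u_m$. Restriction $\cD_m^*\to\cT_m^*$ factors through $\cE_m$. So $\tau_m$ defines a functor $v_m:\cT_m\to\cN_{m+1}$, and $v_mu_m$ is the transition functor. Hence $\colim_m(\cT_m,u_{m+1}v_m)\simeq\cN$.

\emph{Step 2: The functors $G_m$.} Consider
$$\sigma_m=(\id\otimes u_{m+1})(\tau_m)\in\cE_m\otimes\cD_{m+1}\simeq\Fun(R_{m+1}^{\op},\cE_m).$$
Its value at $r$ is the image of $\mathrm{ev}_ru_{m+1}$ under the exact functor $\cN_{m+1}^*\to\cE_m$ given by $\varphi\mapsto(\id\otimes\varphi)(\tau_m)$. So all its values have class zero, and $[\sigma_m]=0$ by additivity. The essential image of the quotient functor $\cD_m^*\otimes\cD_{m+1}\to\cE_m\otimes\cD_{m+1}$ is a dense stable subcategory. By Thomason's theorem \cite[Theorem 2.1]{Tho97}, it contains every object of class zero. Let $G_m$ be a lift of $\sigma_m$. Then $G_m|_{\cT_m}\simeq u_{m+1}v_m$, which proves (1).

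\emph{Step 3: The telescopes.} Fix $m$, and write $G=G_m$. In $\cM=\cD_m^*\otimes\cD_{m+1}$ consider the thick subcategories
$$\cI=\Lambda_m\otimes\cD_{m+1},\qquad\cL=\cD_m^*\otimes\cT_{m+1}.$$
Functors in $\cI$ vanish on $\cT_m$, and functors in $\Ind(\cL)$ take values in $\Ind(\cT_{m+1})$. We denote images in $\cM/\cL$ by a bar.

The right adjoint of $\Ind(\cI)\subset\Ind(\cM)$ acts only on the first tensor factor, so it sends $\cL$ into $\Ind(\Lambda_m\otimes\cT_{m+1})$. Hence every map from an object of $\cI$ to an object of $\cL$ factors through an object of $\cI\cap\cL$. It follows that any map $A'\to A$ with $A\in\cI$ and with cofiber in $\cL$ can be refined to such a map whose source also lies in $\cI$. We use this in the calculus of fractions for $\cM/\cL$.

Since $\sigma_m$ lies in $\cE_m\otimes\cT_{m+1}$, the object $\bar G$ vanishes in $\cE_m\otimes(\cD_{m+1}/\cT_{m+1})$. So it lies in $\Lambda_m\otimes(\cD_{m+1}/\cT_{m+1})$, which is a quotient of $\cI$. Therefore $\bar G$ is a retract of $\bar A$ for some $A\in\cI$. After refining $A$, the retraction is induced by a map $q:A\to G$. Let $\xi$ be a section of $\bar q$. Write the idempotent $e=\xi\bar q$ as $\bar a\bar s^{-1}$, where $a,s:B\to A$, the object $B$ lies in $\cI$, and $\bar s$ is invertible. We have $\bar q\bar a\simeq\bar q\bar s$. After refining $B$ we may choose a homotopy $qa\simeq qs$, which makes $a$ and $s$ maps over $G$. This gives (2).

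In $\Ind(\cM/\cL)$, the object $\Tel(a,s)$ becomes the sequential colimit of $\bar A$ along $e$, and its map to $\bar G$ is $\bar q$ on each term. This map is an equivalence, as one sees on homotopy classes of maps out of compact objects. So its cofiber $\Psi_m$ lies in $\Ind(\cL)$, which gives (3).
\end{proof}

\begin{theorem}\label{posetrealization}
For every countable nuclear $\cN$ there are a countable poset $P$, with $\Sh(P,\An)$ compactly generated, and a Verdier sequence
$$\PSh(P)\to\Sh(P)\to\Ind(\cN)$$
whose first functor sends $h_p$ to $h_p$.
\end{theorem}

\begin{proof}
Take the data of Proposition \ref{tower}. We realize a shift of each $\Psi_m$ by two layers.

Let $C$ be the four-element poset with $c_0,c_2<c_1,c_3$, and let $Z=\{z_0<z_1>z_2<z_3>\cdots\}$. Map $Z\to C$ by $z_k\mapsto c_{k\bmod4}$. Form $C^+$ and $Z^+$ by adding two incomparable elements $x,y$ below all others.

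Define a presheaf on $C^+$ with values in $\Fun^{\ex}(\cD_m,\cD_{m+1})$ as follows. Its value is $B_m$ at $c_1$, it is $A_m$ at $c_0,c_2,c_3$, it is $G_m$ at $x$, and it is $0$ at $y$. The restrictions from $c_1$ to $c_0$ and $c_2$ are $s_m$ and $a_m$. Those from $c_3$ to $c_0$ and $c_2$ are identities. Those to $x$ are given by the structure over $G_m$. After pullback, its colimit over $Z^{\op}$ is $\Tel(a_m,s_m)$, so its colimit over $(Z^+)^{\op}$ is $\Psi_m$.

Let $S_m$ be $C^+\times R_{m+1}$ with a least element $\eta$ adjoined. Giving the presheaf above the value zero at $\eta$, we obtain an exact functor $\Theta_m:\cD_m\to\PSh(S_m)^\omega$. The first layer, from $R_m$ to $S_m$, is the finite suspending layer that Lemma \ref{finitelayer} associates with $\Theta_m$. The second layer is
$$S_m\longleftarrow Z^+\times R_{m+1}\longrightarrow R_{m+1}.$$
On presheaves vanishing at $\eta$, its transfer is the suspension of the colimit over $(Z^+)^{\op}$. So the composite of the two transfers is a shift of the colimit preserving extension of $\Psi_m$.

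Stack all these layers. Shifts of the transition functors do not change the colimit $\cQ$. By (2), $\Psi_m$ agrees with $G_m$ on $\cT_m$. By (3) and (1),
$$\cQ\simeq\colim_m\bigl(\Ind(\cT_m),G_m\bigr)\simeq\Ind(\cN),$$
and $\cQ$ is generated by the images of the $\cT_m$.

It remains to see that every $E\in\cT_m$ is tame. At a finite layer the condition is automatic. By (2), $\Theta_m(E)$ is supported on $\{x\}\times R_{m+1}$. Its pullback to the cylinder of the second layer has finite values and is supported on a finite open, so it is compact. The image of $E$ after both layers lies in $\cT_{m+1}$, and we continue by induction. Now Proposition \ref{geometric} applies.
\end{proof}

\section{The main theorems}\label{main}

\subsection{The formula for locally stable spaces}

\begin{theorem}\label{formula}
Let $X$ be locally stable, let $\uC:\cO(X)^{\op}\to\Prd$ be a presheaf, and let $F$ be a finitary localizing invariant with values in a presentable stable $\infty$-category. Then $\Sh(X,\uC)$ is dualizable, and
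$$F(\Sh(X,\uC))\simeq H_{cs}\bigl(X^{\patch};\,p^*F(\uC)^\sharp\bigr).$$
\end{theorem}

\begin{proof}
Put $\uC'=p^{-1}\uC$. The invariant $F$ is the composite of $\cU$ with a colimit preserving functor. Lemma \ref{coefficients}, Theorem \ref{additivity} and Lemma \ref{cosheaf} give dualizability and
$$F(\Sh(X,\uC))\simeq F(\Sh(X^{\patch},\uC'))\simeq\colim_VF(\Sh(V,\uC'|_V)),$$
where $V$ runs over the Hausdorff opens of $X^{\patch}$.

Efimov's theorem for locally compact Hausdorff spaces \cite[Theorem 0.2]{Efi24} identifies the term at $V$ with $H_{cs}(V;F(\uC')^\sharp)$. His equivalence comes from a map of sheaves, induced by the constant sheaf functors from $\uC'(W)$ to sheaves on compact subsets of $W$. It is therefore compatible with open inclusions. Finally, $F$ commutes with the filtered colimits defining $p^{-1}\uC$, so $F(\uC')^\sharp\simeq p^*F(\uC)^\sharp$.
\end{proof}

\subsection{Realization of motives}

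Write $\bS_U$ for the constant sheaf on an open $U$, extended by zero.

\begin{lemma}\label{cone}
Let $Y$ be a space with $\Sh(Y)$ dualizable, and let $(U_j)_{j\in J}$ be opens such that each $\bS_{U_j}$ is compact. Let $X=(Y\times\bR)\sqcup J$, where $Y\times\bR$ is open and the sets $\{j\}\cup(U_j\times(t,\infty))$ form a basis of open neighborhoods of $j$. Then $\Sh(X)$ is dualizable, and
$$\cU(\Sh(X))\simeq\fib\Bigl(\textstyle\bigoplus_J\one\xrightarrow{([\bS_{U_j}])}\cU(\Sh(Y))\Bigr).$$
If $\Sh(Y,\An)$ is compactly assembled and each $U_j$ is a compact object of it, then $\Sh(X,\An)$ is compactly assembled.
\end{lemma}

\begin{proof}
By recollement, a sheaf on $X$ consists of a sheaf $\cF$ on $Y\times\bR$, objects $\cF_j$, and maps $\cF_j\to\colim_t\cF(U_j\times(t,\infty))$. Comparing with the same description for $\overline\bR=(-\infty,\infty]$, we get
$$\Sh(X)\simeq\Sh(Y\times\bR)\times_{\prod_J\Sh(\bR)}\textstyle\prod_J\Sh(\overline\bR),$$
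and likewise for sheaves of anima. The functor $\cF\mapsto\cF(U_j\times-)$ is right adjoint to the functor $\Sh(\bR)\to\Sh(Y)\otimes\Sh(\bR)\simeq\Sh(Y\times\bR)$ given by the compact object $\bS_{U_j}$, or by $U_j$ in the case of anima. By (D1) it preserves filtered colimits. So both functors in the fiber product preserve limits and filtered colimits, and (D2) gives the claims on dualizability and compact assembly.

Passing to left adjoints gives a pushout square in $\Prd$. Two of its parallel sides are the extensions by zero along $J\times\bR\subset J\times\overline\bR$ and $Y\times\bR\subset X$. They are fully faithful and have the same quotient, so $\cU$ preserves the pushout. By \cite{Efi24} we have $\cU(\Sh(\overline\bR))=0$ and $\cU(\Sh(\bR))\simeq\Omega\one$. Hence $\cU(\Sh(X))$ is the desuspension of the cofiber of $\bigoplus_J\one\to\cU(\Sh(Y))$.
\end{proof}

\begin{theorem}\label{realization}
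For every countable $\cA\in\Catp$ there is a second countable, sober, locally compact space $X$ such that $\Sh(X,\An)$ is compactly assembled and $\cU(\Sh(X))\simeq\cU(\cA)$.
\end{theorem}

\begin{proof}
By Proposition \ref{nuclearmotive} there is a countable nuclear $\cN$ with $\cU(\cN)\simeq\Sigma\,\cU(\cA)$. Let $P$ be the poset given by Theorem \ref{posetrealization}. Apply Lemma \ref{cone} to $Y=P$ and the opens $P_{\le p}$ for $p\in P$. The resulting space $X$ is second countable, and $\Sh(X,\An)$ is compactly assembled. By \eqref{free},
$$\cU(\Sh(X))\simeq\fib\bigl(\cU(\PSh(P))\to\cU(\Sh(P))\bigr)\simeq\Omega\,\cU(\cN)\simeq\cU(\cA).$$
Replace $X$ by its sobrification, which has the same opens. It is locally compact because its $\infty$-topos is compactly assembled \cite[Section 3.3]{Leh26}.
\end{proof}

Since $\cU$ is symmetric monoidal, the last sentence of Theorem \ref{introrealization} follows.

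\begin{corollary}\label{noformula}
Consider the second countable, sober, locally compact spaces $X$ for which $\Sh(X,\An)$ is compactly assembled.
\begin{enumerate}
\item The motives $\cU(\Sh(X))$ generate $\Mot$ under colimits. A map of finitary localizing invariants that is an equivalence on all $\Sh(X)$ is an equivalence.
\item For some such $X$, no spectrum $E$ satisfies $K(\Sh(X,\cC))\simeq E\otimes K(\cC)$ for both $\cC=D(\mathbb F_2)$ and $\cC=D(\bQ)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every object of $\Catp$ is a filtered colimit of countable ones, and the motives of countable categories are closed under shifts by Proposition \ref{nuclearmotive}. This gives (1).

For (2), take $\cA=\mathrm{Perf}(\bQ)$. Then $K(\Sh(X,D(\mathbb F_2)))=0$, which forces $E\otimes\bQ=0$. But $K(\Sh(X,D(\bQ)))\simeq K(\bQ)$ is rationally non-zero.
\end{proof}

Finally, a bound on the dimension does not restore the formula.

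\begin{proposition}\label{finitedim}
There is a space $X$ with $\Sh(X)$ dualizable, which is a finite union of locally closed finite-dimensional polyhedra, such that no spectrum $E$ satisfies $K(\Sh(X,\cC))\simeq E\otimes K(\cC)$ for both $\cC=D(\mathbb F_2)$ and $\cC=\Sp$.
\end{proposition}

\begin{proof}
By Waldhausen \cite{Wal78} and Borel \cite{Bor74}, the groups $K_n(\bS)_\bQ\cong K_n(\mathbb Z)_\bQ$ are finite-dimensional, and $K_5(\bS)_\bQ\ne0$. Choose a map $K(\bS)\to\Sigma^5\bQ$ that is non-zero on $\pi_5$. It gives a non-zero class in the rational cohomology of $\Omega_0^\infty K(\bS)\simeq BGL_\infty(\bS)^+$. This class is detected by a map $B\to BGL_n(\bS)$ from a finite connected simplicial complex. Let $\cL$ be the sum of the associated local system and the constant one with value $\Sigma\bS^{\oplus n}$. Its stalks have Euler characteristic zero, and its class in $\pi_0(K(\bS)^B)$ is rationally non-zero.

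This class corresponds to $[\cL]$ under Efimov's equivalence $K(\Sh(B))\simeq K(\bS)^B$. Indeed, the resulting map $\Map(B,(\Sp^\omega)^\simeq)\to\Map(B,\Omega^\infty K(\bS))$ is natural in the finite complex $B$, so it is induced by its value on a point.

Let $Q$ be the poset of simplices of $B$ under reverse inclusion. Then $\cL$ is pulled back from an object $k\in\PSh(Q)^\omega$ along the carrier map $B\to Q$. Choose $d$ and $\gamma:T\to Q$ for $k$ as in Lemma \ref{models}. Let $Y=T\sqcup B$, where $B$ is open and $t\in T$ has the smallest open neighborhood $U_t=T_{\le t}\cup\mathrm{star}(\gamma(t))$. Applying (D2) to the restriction to $B$ and the stalks at $T$ shows that $\Sh(Y)$ is dualizable. The compact objects $\bS_{U_t}$ generate a copy of $\PSh(T)$, with quotient $\Sh(B)$.

The map $\colim_{t\in T}\bS_{U_t}\to\bS_Y$ is an equivalence over $T$. By the choice of $\gamma$, its cofiber is the extension by zero of $\Sigma^{d+1}\cL$. So $\bS_Y$ is compact. Apply Lemma \ref{cone} to the family consisting of the $U_t$ and $Y$ itself. The resulting space $X$ is the union of $B\times\bR$, finitely many lines and finitely many points, and
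$$K(\Sh(X,\cC))\simeq\fib\bigl(K(\cC)\xrightarrow{[\cL]}K(\cC)^B\bigr).$$

Suppose that $E$ exists. For $\cC=D(\mathbb F_2)$ we have $K(\cC)_\bQ\simeq\bQ$ by Quillen's computation, and the displayed map is rationally zero. So $E_\bQ\simeq\bQ\oplus\Omega\bQ^B$, and $\pi_0(E\otimes K(\bS))_\bQ$ has dimension $1+\dim\pi_1(K(\bS)^B)_\bQ$. For $\cC=\Sp$ the displayed map is rationally injective on $\pi_0$. So $K_0(\Sh(X))_\bQ$ is a quotient of $\pi_1(K(\bS)^B)_\bQ$, a contradiction.
\end{proof}

\end{document}
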